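# Non-resilient cones from non-nuclear C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubrun and Müller-Hermes asked whether a linear map between proper cones must be entanglement breaking if all its tensor powers send the maximal tensor product into the minimal one. We show that the answer is no. The cone over the unit ball of $\ell_1^n$ carries an explicit counterexample for every $n\ge14$. In each dimension at least $16$, counterexamples exist on an open dense set of cones. For central maps between cones over normed spaces, we determine the threshold for annihilation within a factor $4$. We also determine, up to a universal constant, how much local noise makes every no-signalling box fully local, for any number of parties.

## 1. The problem and earlier work

All cones are *proper*: closed, convex, pointed and generating in a finite-dimensional real vector space. For a cone $C\subset V$ with dual $C^*$, put

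$$C^{\otimes_{\min}k}=\operatorname{conv}\{x_1\otimes\dots\otimes x_k: x_i\in C\},\qquad C^{\otimes_{\max}k}=\big((C^*)^{\otimes_{\min}k}\big)^* .$$

These are the conic forms of the Namioka–Phelps tensor products. Both are closed.

Let $C\subset V$ and $D\subset W$ be cones. A linear map $P:V\to W$ is

- *positive* if $P(C)\subset D$;
- *entanglement breaking* if it is a finite sum $\sum_i f_i(\cdot)\,y_i$ with $f_i\in C^*$ and $y_i\in D$;
- *entanglement annihilating* if $P^{\otimes k}(C^{\otimes_{\max}k})\subset D^{\otimes_{\min}k}$ for every $k\ge1$.

We say *breaking* and *annihilating* for short. Breaking maps are annihilating. The pair $(C,D)$ is *resilient* if the converse holds, and $C$ is resilient if $(C,C)$ is.

> **Question** (Aubrun–Müller-Hermes [1, §1.2]). Is there a non-resilient pair of proper cones?

This is the general convex form of a question of Moravčíková and Ziman about quantum channels [10].

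For a finite-dimensional real normed space $X$, let $C_X=\{(t,x):\|x\|\le t\}$, so that $C_X^*=C_{X^*}$. The *Lorentz cone* is $L_n=C_{\ell_2^n}$. A linear map $u:X\to Y$ gives the *central map* $1\oplus u:(t,x)\mapsto(t,ux)$. We write $\nu$ for the nuclear norm, $\gamma_2$ for the norm of factorization through Hilbert space, and $\gamma_2^*$ for its trace dual.

The best previous results are the following.

- Aubrun and Müller-Hermes [1] proved that every pair containing a Lorentz cone is resilient. For each *fixed* $k$, they found non-breaking maps satisfying the $k$-th inclusion above. They proposed the cones $C_{\ell_1^n}$ as candidates for non-resilience.
- The map $1\oplus u$ is breaking if and only if $\nu(u)\le1$; see [1, §2.3]. If it is annihilating, then $\gamma_2^*(u)\le1$ [1, 2, 8].
- Aubrun, La Piana and Müller-Hermes [3] proved resilience for pairs consisting of the cone over a square and a homogeneous self-dual cone. They record, in June 2026, that no non-resilient pair was known.

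For positive semidefinite cones, non-resilience would imply the existence of bound entangled states with non-positive partial transpose [1, 11]. Faisal [4] recently constructed such states, but the converse implication is not known.

## 2. Results

**Theorem A.** *Let $n\ge2$. On $C_{\ell_1^n}$, and on $C_{\ell_\infty^n}$, the map $P_\theta(t,x)=(t,\theta x)$ is annihilating whenever*
$$|\theta|\le\frac{\sqrt n}{4(n-1)} .$$
*It is not breaking when $|\theta|>1/n$. Hence both cones are non-resilient for every $n\ge14$.*

More generally, the known necessary condition for central maps is sufficient up to a constant. Put $\kappa_r=4(1-1/r)$.

**Theorem B.** *Let $u:X\to Y$ have rank at most $r$, where $r\ge2$. If $\gamma_2^*(u)\le1/\kappa_r$, then $1\oplus u:C_X\to C_Y$ is annihilating. In particular,*
$$\gamma_2^*(u)\le\tfrac14\ \Longrightarrow\ 1\oplus u\text{ is annihilating}\ \Longrightarrow\ \gamma_2^*(u)\le1 .$$
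*If $\dim X=n\ge2$ and $d_X$ is the Banach–Mazur distance from $X$ to $\ell_2^n$, then*
$$d_X/\kappa_n\ \le\ \sup\{\nu(u): 1\oplus u\text{ is annihilating on }C_X\}\ \le\ d_X .$$
*So $C_X$ can be resilient only if $d_X<4$.*

The last statement is a converse, up to a constant, to the resilience of Lorentz cones.

For a convex body $K\subset\mathbb R^n$, let $C_K=\{(t,tx):t\ge0,\ x\in K\}$.

**Theorem C.**

1. *For $n\ge15$, the convex bodies $K\subset\mathbb R^n$ with $C_K$ non-resilient form an open dense set in the Hausdorff metric.*
2. *For $n\ge14$, the cones $L_n\otimes_{\min}L_n$ and $L_n\otimes_{\max}L_n$ are non-resilient. Thus neither tensor product preserves resilience.*
3. *For $d\ge128$, the cone of separable matrices on $\mathbb C^d\otimes\mathbb C^d$ and the cone of positive maps $M_d\to M_d$ are non-resilient.*

Finally, consider a Bell experiment in which each party has $n$ settings with $m$ outcomes. Independently, each party keeps its outcome with probability $v$ and otherwise replaces it by a uniformly random one. Let $v_*(n,m)$ be the largest $v\in[0,1]$ for which this makes every no-signalling box, with any number of parties, fully local. Joint measurability gives $v_*\ge1/n$. Any better lower bound produces a non-resilient cone.

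**Theorem D.** *For all $n,m\ge2$,*
$$\max\Big\{\frac1n,\ \frac1{4\sqrt{(n-1)(m-1)}}\Big\}\ \le\ v_*(n,m)\ \le\ \frac1n+\sqrt{\frac2{nm}} .$$

The two bounds differ by a factor less than $7$.

**Relation to C\*-tensor products.** Musat and Rørdam [12, §3] place the state spaces of C\*-tensor products between the Namioka–Phelps products:
$$S(\mathcal A)\otimes_*S(\mathcal B)\subset S(\mathcal A\otimes_{\min}\mathcal B)\subset S(\mathcal A\otimes_{\max}\mathcal B)\subset S(\mathcal A)\otimes^*S(\mathcal B).$$
They obtain elements of the largest set by pulling back states of maximal C\*-tensor products along positive maps. They also show that a gap between the two C\*-norms gives states outside even the affine hull of the separable ones.

Our construction can be viewed as such a pull-back, for the state $a\otimes b^{\rm op}\mapsto\tau(ab)$ on $\mathcal A\otimes_{\max}\mathcal A^{\rm op}$, where $\tau$ is a trace. Our positive maps are noisy enough that every *spatial* state pulls back to a separable tensor. This property survives tensor powers and gives annihilation. When $\mathcal A$ is not nuclear, our state need not be spatial, and its pull-back can remain entangled.

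## 3. Preliminaries

We use the following elementary facts; see [1, §2].

**(F1)** Breaking maps and annihilating maps remain so after composition with positive maps on either side. The annihilating maps form a closed set.

**(F2)** A map $P:C\to D$ is breaking if and only if $\operatorname{Tr}(QP)\ge0$ for every positive $Q:D\to C$. Hence $C$ is non-resilient if and only if some annihilating map $C\to C$ has negative trace.

**(F3)** If $C$ is non-resilient, so is $C^*$. So is any cone $C'$ of which $C$ is a *retract*, meaning that $\beta\alpha=\mathrm{id}$ for positive maps $\alpha:C\to C'$ and $\beta:C'\to C$. To see this, apply (F2) to $P^*$ and to $\alpha P\beta$.

The $2$-summing norm $\pi_2(a)$ of $a:X\to\ell_2^r$ is the least $c$ such that
$$\sum_l\|ax_l\|_2^2\le c^2\sup_{\|\xi\|_{X^*}\le1}\sum_l\xi(x_l)^2$$
for all finite families $(x_l)$ in $X$. We also use two published theorems. Neither is needed for Theorems A and C.

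**(K)** (Kwapień; see [15, §13].) For $u:X\to Y$, the norm
$$\gamma_2^*(u)=\sup\{|\operatorname{Tr}(wu)|:\ w:Y\to X,\ \gamma_2(w)\le1\}$$
equals the infimum of $\pi_2(a)\pi_2(b)$ over all factorizations $u=b^*a$, where $a:X\to H$, $b:Y^*\to H$, and $H$ is Euclidean.

**(L)** (Aubrun–Müller-Hermes [1].) Every Lorentz cone is resilient. In particular, every annihilating map $L_n\to L_n$ has nonnegative trace.

For a discrete group $G$, let $\lambda$ be the left regular representation on $\ell^2(G)$. It generates the algebra $C_r^*(G)$, which has the tracial state $\tau(a)=\langle\delta_e,a\delta_e\rangle$.

## 4. A criterion for annihilation

Let $C\subset V$ be a cone and $H$ a Hilbert space. Call a linear map $\Phi:V\to B(H)_{\rm sa}$ *strongly positive on $C$* if, for every Hilbert space $H'$ and every $Z\in V\otimes B(H')_{\rm sa}$,
$$(f\otimes\mathrm{id})(Z)\ge0\ \text{ for all }f\in C^*\quad\Longrightarrow\quad(\Phi\otimes\mathrm{id})(Z)\ge0 . \tag{1}$$
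This is complete positivity for the minimal operator system over $C$, in the sense of [13].

Every map of the form
$$\Phi=\sum_i f_i(\cdot)\,F_i,\qquad f_i\in C^*,\quad F_i\in B(H)_+, \tag{2}$$
is strongly positive, because $(\Phi\otimes\mathrm{id})(Z)=\sum_iF_i\otimes(f_i\otimes\mathrm{id})(Z)$. The operators $F_i$ need not belong to the C\*-algebra generated by the range of $\Phi$.

**Proposition 1.** *Let $C\subset V$ and $D\subset W$ be cones, and let $\mathcal A\subset B(H)$ be a unital C\*-algebra with a tracial state $\tau$. Let $\Phi:V\to\mathcal A_{\rm sa}$ and $\Psi:W^*\to\mathcal A_{\rm sa}$ be strongly positive on $C$ and $D^*$ respectively. Then the map $P:V\to W$ defined by*
$$\langle w,Px\rangle=\tau\big(\Phi(x)\Psi(w)\big)\qquad(x\in V,\ w\in W^*)$$
*is annihilating.*

*Proof.* We first show, by induction on $k$, that $\Phi^{\otimes k}(z)\ge0$ on $H^{\otimes k}$ for every $z\in C^{\otimes_{\max}k}$. For $k=1$, take $H'=\mathbb C$ in (1).

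For $k>1$, put $Z=(\mathrm{id}\otimes\Phi^{\otimes(k-1)})(z)$. If $f\in C^*$, then $(f\otimes\mathrm{id})(z)\in C^{\otimes_{\max}(k-1)}$, so $(f\otimes\mathrm{id})(Z)\ge0$ by induction. Now (1) gives $\Phi^{\otimes k}(z)\ge0$.

Likewise $\Psi^{\otimes k}(w)\ge0$ for every $w\in(D^*)^{\otimes_{\max}k}$.

The positive operators $A=\Phi^{\otimes k}(z)$ and $B=\Psi^{\otimes k}(w)$ lie in the spatial tensor power of $\mathcal A$, on which $\tau^{\otimes k}$ is a tracial state. Therefore
$$\langle w,P^{\otimes k}z\rangle=\tau^{\otimes k}(AB)=\tau^{\otimes k}(A^{1/2}BA^{1/2})\ge0 .$$
The first equality holds for elementary tensors by the definition of $P$, and in general by linearity. Since $w$ was arbitrary,
$$P^{\otimes k}z\in\big((D^*)^{\otimes_{\max}k}\big)^*=D^{\otimes_{\min}k}.\qquad\square$$

## 5. Proofs of Theorems A and B

Fix $r\ge2$. Let $G$ be the free product of $r$ copies of $\mathbb Z_2$, with generators $g_1,\dots,g_r$, and put $U_j=\lambda(g_j)$. These are self-adjoint unitaries with
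$$\tau(U_j)=0,\qquad\tau(U_iU_j)=\delta_{ij}. \tag{3}$$

The next inequality is of a type due to Haagerup–Pisier [5] and Lehner [9]. We give a direct proof.

**Lemma 2.** *If $W_1,\dots,W_r$ are self-adjoint operators with $\sum_jW_j^2\le1$, then $\sum_jU_j\otimes W_j\ge-\sqrt{\kappa_r}$.*

*Proof.* Let $E_j$ be the projection onto the closed span of the reduced words beginning with $g_j$, and let $\sigma_j=2E_j-1$. The $E_j$ are mutually orthogonal, so $\sum_j\sigma_j\le2-r$.

Left multiplication by $g_j$ exchanges the words that begin with $g_j$ and those that do not. Hence $U_j\sigma_j=-\sigma_jU_j$. For $s\ge0$ and $t>0$ it follows that
$$0\le(U_j\otimes W_j+s\,\sigma_j\otimes1+t)^2=1\otimes W_j^2+s^2+t^2+2t\,U_j\otimes W_j+2st\,\sigma_j\otimes1 .$$
Summing over $j$ gives
$$2t\sum_jU_j\otimes W_j\ge-1-r(s^2+t^2)+2st(r-2).$$
For $s=t(r-2)/r$, the right side equals $-1-\kappa_rt^2$. Take $t=\kappa_r^{-1/2}$. $\square$

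**Lemma 3.** *Let $a=(a_1,\dots,a_r):X\to\ell_2^r$ satisfy $\pi_2(a)\le\kappa_r^{-1/2}$. Then*
$$\Phi_a(t,x)=t1+\sum_ja_j(x)U_j$$
*is strongly positive on $C_X$.*

*Proof.* Let $Z$ satisfy the hypothesis of (1). Regard $Z$ as a linear map $\mathbb R\oplus X^*\to B(H')_{\rm sa}$ that is positive on $C_{X^*}$. Put $T=Z(1,0)$ and $Z_\xi=Z(0,\xi)$. Then $T\ge0$, and $-T\le Z_\xi\le T$ whenever $\|\xi\|\le1$.

For $\varepsilon>0$, let
$$W_\xi=(T+\varepsilon)^{-1/2}Z_\xi(T+\varepsilon)^{-1/2}.$$
This operator is self-adjoint, depends linearly on $\xi$, and satisfies $\|W_\xi\|\le\|\xi\|$.

Fix a unit vector $h\in H'$. The set $\{W_\xi h:\xi\in X^*\}$ is a finite-dimensional real vector space. Choose an orthonormal basis $(h_l)$ of it for the inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$. Define $x_l\in X$ by $\xi(x_l)=\operatorname{Re}\langle h_l,W_\xi h\rangle$. Then
$$\sum_l\xi(x_l)^2=\|W_\xi h\|^2\le\|\xi\|^2 .$$
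By the definition of $\pi_2$,
$$\sum_j\|W_{a_j}h\|^2=\sum_l\|ax_l\|_2^2\le\pi_2(a)^2\le1/\kappa_r .$$

Thus $\sum_jW_{a_j}^2\le1/\kappa_r$, and Lemma 2 gives $1+\sum_jU_j\otimes W_{a_j}\ge0$. Conjugating by $1\otimes(T+\varepsilon)^{1/2}$ and letting $\varepsilon\to0$, we obtain
$$(\Phi_a\otimes\mathrm{id})(Z)=1\otimes T+\sum_jU_j\otimes Z_{a_j}\ge0 .\qquad\square$$

**Lemma 4.** *If $a:X\to\ell_2^r$ and $b:Y^*\to\ell_2^r$ satisfy $\pi_2(a)\pi_2(b)\le1/\kappa_r$, then $1\oplus b^*a:C_X\to C_Y$ is annihilating.*

*Proof.* If $a$ or $b$ is zero, the map is breaking. Otherwise, rescale $a$ and $b$ reciprocally so that both $2$-summing norms are at most $\kappa_r^{-1/2}$.

By Lemma 3, $\Phi_a$ and $\Phi_b$ are strongly positive on $C_X$ and $C_Y^*$. Both take values in $C_r^*(G)$. By (3),
$$\tau\big(\Phi_a(t,x)\Phi_b(s,\eta)\big)=ts+\langle ax,b\eta\rangle=\big\langle(s,\eta),(1\oplus b^*a)(t,x)\big\rangle .$$
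Apply Proposition 1. $\square$

**Proof of Theorem A.** For $x\in\mathbb R^n$ and independent uniform signs $\epsilon_j$,
$$\|x\|_2^2=\sum_jx_j^2=\mathbb E\Big(\sum_j\epsilon_jx_j\Big)^2 .$$
These two expressions give
$$\pi_2(\mathrm{id}:\ell_\infty^n\to\ell_2^n)\le\sqrt n,\qquad\pi_2(\mathrm{id}:\ell_1^n\to\ell_2^n)\le1 .$$
By Lemma 4 with $r=n$, the map $P_\theta$ is annihilating on either cone when $|\theta|\sqrt n\le1/\kappa_n$. This is the stated range.

The maps $P_{\pm1}$ are positive, and $\operatorname{Tr}(P_{\pm1}P_\theta)=1\pm n\theta$. By (F2), $P_\theta$ is not breaking when $|\theta|>1/n$.

Finally, $\sqrt n/(4(n-1))>1/n$ is equivalent to $n^3>16(n-1)^2$. This is clear for $n\ge16$. For $n=14$ it reads $2744>2704$, and for $n=15$ it reads $3375>3136$. $\square$

**Proof of Theorem B.** By closedness, we may assume $\gamma_2^*(u)<1/\kappa_r$. By (K), write $u=b^*a$ with $\pi_2(a)\pi_2(b)<1/\kappa_r$.

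Compose $b$ with the orthogonal projection onto the range of $a$. Then compose $a$ with the orthogonal projection onto the range of the new $b$. Neither step changes $b^*a$ or increases a $2$-summing norm. Both maps are now onto the same Euclidean space, whose dimension is therefore $\operatorname{rank}u\le r$. Lemma 4 shows that $1\oplus u$ is annihilating.

For completeness, we recall the proof of the known necessary condition. Suppose $1\oplus u$ is annihilating, and let $w_1:Y\to\ell_2^N$ and $w_2:\ell_2^N\to X$ be contractions. By (F1), the maps $1\oplus(\pm w_1uw_2)$ are annihilating on $L_N$. By (L), $|\operatorname{Tr}(w_2w_1u)|\le1$. Hence $\gamma_2^*(u)\le1$.

When $Y=X$, trace duality gives
$$\sup_{\gamma_2^*(u)\le1}\nu(u)=\sup_{\|w\|\le1}\gamma_2(w)=\gamma_2(\mathrm{id}_X)=d_X .$$
The two-sided estimate follows. If $C_X$ is resilient, every annihilating $1\oplus u$ has $\nu(u)\le1$, so $d_X\le\kappa_n<4$. $\square$

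## 6. Proof of Theorem C

Translating $K$ does not change the isomorphism class of $C_K$.

**Part 1: openness.** Suppose $C_K$ is non-resilient, with $0$ in the interior of $K$. By (F2), choose an annihilating map $P$ on $C_K$ with $\operatorname{Tr}P<0$. Put $R=1\oplus\rho\,\mathrm{id}$, with $\rho<1$ so close to $1$ that $\operatorname{Tr}(RPR)<0$.

Every $K'$ sufficiently close to $K$ satisfies $\rho K'\subset K$ and $\rho K\subset K'$. So $R$ is positive in both directions between $C_K$ and $C_{K'}$. Then $RPR$ is annihilating on $C_{K'}$ and has negative trace.

**Part 1: density.** Write points of $\mathbb R^n$ as $(y,h)\in\mathbb R^{n-1}\times\mathbb R$. Translate $K$ so that $0\in K\subset\{h\ge0\}$. For $\varepsilon>0$, let
$$K_\varepsilon=\operatorname{conv}\Big(\{(y,0):\|y\|_1\le\varepsilon\}\ \cup\ \big(K+(0,\varepsilon)\big)\Big).$$
Its Hausdorff distance from $K$ is at most $\varepsilon$.

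Put $M=\max\{\|y\|_1:(y,h)\in K\}$. The inequality $\|y\|_1\le\varepsilon+Mh/\varepsilon$ holds on both sets in the union, hence on $K_\varepsilon$. Therefore
$$\alpha(t,y)=(t,\varepsilon y,0),\qquad\beta(t,y,h)=(t+Mh/\varepsilon^2,\ y/\varepsilon)$$
are positive maps between $C_{\ell_1^{n-1}}$ and $C_{K_\varepsilon}$, with $\beta\alpha=\mathrm{id}$. Since $n-1\ge14$, Theorem A and (F3) apply.

**Part 2.** Let $e_0,\dots,e_n$ be the standard basis of $\mathbb R^{n+1}$. Define
$$\alpha(t,y)=t\,e_0\otimes e_0+\sum_{j=1}^ny_j\,e_j\otimes e_j,\qquad\beta(z)=\big(z_{00},(z_{jj})_{j=1}^n\big).$$
The identity
$$e_0\otimes e_0\pm e_j\otimes e_j=\tfrac12\big[(e_0+e_j)\otimes(e_0\pm e_j)+(e_0-e_j)\otimes(e_0\mp e_j)\big]$$
shows that $\alpha$ maps $C_{\ell_1^n}$ into $L_n\otimes_{\min}L_n$. The Cauchy–Schwarz inequality, applied to elementary tensors, shows that $\beta$ is positive in the other direction.

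As $\beta\alpha=\mathrm{id}$, the cone $L_n\otimes_{\min}L_n$ is non-resilient for $n\ge14$. So is its dual, $L_n\otimes_{\max}L_n$.

**Part 3.** Choose $14$ anticommuting Hermitian unitaries $\Gamma_j$ on $\mathbb C^{128}$. Extend them by zero to $\mathbb C^d$, and let $\Pi$ be the projection onto $\mathbb C^{128}$. We have $(\sum_jx_j\Gamma_j)^2=\|x\|_2^2\,\Pi$ and $\operatorname{tr}\Gamma_j=0$. So the maps
$$(t,x)\mapsto\frac1{128}\Big(t\Pi+\sum_jx_j\Gamma_j\Big),\qquad\rho\mapsto\big(\operatorname{tr}\rho,\ (\operatorname{tr}\rho\Gamma_j)_j\big)$$
give the standard realization of $L_{14}$ as a retract of the positive semidefinite cone $M_d^+$.

Their tensor squares make $L_{14}\otimes_{\min}L_{14}$ a retract of the separable cone $M_d^+\otimes_{\min}M_d^+$. The dual of the separable cone is isomorphic to the cone of positive maps. Part 2 and (F3) finish the proof. $\square$

## 7. Proof of Theorem D

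Let $V$ be the space of real arrays $p(a|x)$, with $a\in\mathbb Z_m$ and $1\le x\le n$, for which $e(p):=\sum_ap(a|x)$ does not depend on $x$. Its dimension is $1+n(m-1)$. Let $B\subset V$ be the cone of nonnegative arrays.

The cone $B$ is generated by the deterministic arrays $d_{\mathbf a}(a|x)=\delta_{a,a_x}$, where $\mathbf a\in\mathbb Z_m^n$. Its dual is generated by the coordinate functionals $f_{xa}(p)=p(a|x)$. So, up to normalization, $B^{\otimes_{\max}k}$ consists of the $k$-party no-signalling boxes, and $B^{\otimes_{\min}k}$ consists of the fully local ones.

The noise is the map
$$(N_vp)(a|x)=v\,p(a|x)+(1-v)\,e(p)/m .$$
Since $N_vN_{v'}=N_{vv'}$, (F1) shows that the $v\in[0,1]$ for which $N_v$ is annihilating form the interval $[0,v_*]$.

### Step 1: $N_v$ is breaking exactly when $v\le1/n$

Choose a setting uniformly and measure it. Then prepare the box that returns the observed outcome for that setting and a uniform outcome for every other setting. This is a breaking map, and it equals $N_{1/n}$. Hence $N_v$ is breaking for $0\le v\le1/n$, and $v_*\ge1/n$.

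Conversely, $N_{-1/(m-1)}$ sends $p(a|x)$ to $(e(p)-p(a|x))/(m-1)$, so it is positive. Since $\operatorname{Tr}(N_{-1/(m-1)}N_v)=1-nv$, the map $N_v$ is not breaking for $v>1/n$.

If $n<m$, then $4\sqrt{(n-1)(m-1)}\ge n$, and the lower bound in Theorem D is proved. In Steps 2–5 we assume $n\ge m$ and put $s=\sqrt{(n-1)(m-1)}$.

### Step 2: free projections

Let $G=G_1*\dots*G_n$, where $G_x=\langle g_x\rangle\cong\mathbb Z_m$. Let $E_x$ be the projection of $\ell^2(G)$ onto the closed span of the reduced words whose first letter lies in $G_x$. Then $E_0=1-\sum_xE_x$ is the projection onto $\delta_e$.

With $\zeta=e^{2\pi i/m}$, define
$$Q_{xa}=\frac1m\sum_{j=0}^{m-1}\zeta^{aj}\lambda(g_x^j),\qquad T_{xa}=(mQ_{xa}-1)(1-E_x).$$
The $Q_{xa}$ are projections in $C_r^*(G)$ with $\sum_aQ_{xa}=1$. They satisfy
$$\tau(Q_{xa})=\frac1m,\qquad\tau\big((mQ_{xa}-1)Q_{yb}\big)=\delta_{xy}\Big(\delta_{ab}-\frac1m\Big). \tag{4}$$

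We will use
$$mQ_{xa}=1-E_x+T_{xa}+T_{xa}^*+T_{xa}T_{xa}^*,\qquad T_{xa}T_{xa}^*\le(m-1)E_x, \tag{5}$$
$$\sum_aT_{xa}=0,\qquad\frac1m\sum_aT_{xa}T_{xa}^*=E_x . \tag{6}$$

To check these, split $\ell^2(G)$ into the $m$-dimensional spaces $\ell^2(G_xh)$, where $h$ does not begin with a letter of $G_x$. On such a space:

- $1-E_x$ is the projection onto $\delta_h$;
- $T_{xa}=|\eta\rangle\langle\delta_h|$, where $\eta=\sum_{j=1}^{m-1}\zeta^{aj}\delta_{g_x^jh}$ has squared norm $m-1$;
- $mQ_{xa}=|\delta_h+\eta\rangle\langle\delta_h+\eta|$.

This gives (5). Summing the definition of $T_{xa}$ over $a$, and then the identity in (5), gives (6).

### Step 3: a strongly positive map on $B$

Put $t=\sqrt{(m-1)/(n-1)}\in(0,1]$. Then $(m-1)/t=(n-1)t=s$ and $ts=m-1$. We have
$$0\le\frac1t\big(t(1-E_x)+T_{xa}\big)\big(t(1-E_x)+T_{xa}\big)^*=t(1-E_x)+T_{xa}+T_{xa}^*+\frac1tT_{xa}T_{xa}^* .$$
Combining this with (5) gives, for every $a$,
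$$mQ_{xa}\ \ge\ D_x:=(1-t)\big(1-(1+s)E_x\big).$$
Since $\sum_xE_x\le1$,
$$\sum_xD_x\ \ge\ c:=(1-t)(n-1-s)=n+m-2-2s .$$

Let $\ell=n-c=2s-m+2\ge m$, and define
$$\Phi(p)=e(p)1+\frac1\ell\sum_{x,a}p(a|x)\,(mQ_{xa}-1)\ \in C_r^*(G).$$
Then
$$\ell\,\Phi(p)=\sum_{x,a}p(a|x)\,(mQ_{xa}-D_x)+e(p)\Big(\sum_xD_x-c\Big).$$
This has the form (2), so $\Phi$ is strongly positive on $B$.

### Step 4: a strongly positive map on $B^*$

For $\mathbf a\in\mathbb Z_m^n$ and $w\in V^*$, put
$$S_{\mathbf a}=1+\sum_xT_{x,a_x},\qquad F_{\mathbf a}=\frac{S_{\mathbf a}S_{\mathbf a}^*+E_0}{2m^n},\qquad\Psi(w)=\sum_{\mathbf a}w(d_{\mathbf a})F_{\mathbf a}.$$
The map $\Psi$ has the form (2), so it is strongly positive on $B^*$.

Fix $a_x=a$, and average $S_{\mathbf a}S_{\mathbf a}^*+E_0$ over the other coordinates of $\mathbf a$. By (6) and then (5), the average is
$$(1+T_{xa})(1+T_{xa})^*+\sum_{y\ne x}E_y+E_0=mQ_{xa}+1,$$
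where $y$ runs over the settings other than $x$. Hence
$$\Psi(f_{xa})=\frac12Q_{xa}+\frac1{2m}. \tag{7}$$
The $f_{xa}$ span $V^*$, so $\Psi$ takes values in $C_r^*(G)$.

### Step 5: the lower bound

By (4) and (7),
$$\tau\big(\Phi(p)\Psi(f_{yb})\big)=\frac{e(p)}m+\frac1{2\ell}\Big(p(b|y)-\frac{e(p)}m\Big)=(N_{1/(2\ell)}\,p)(b|y).$$
Proposition 1 shows that $N_{1/(2\ell)}$ is annihilating. Therefore
$$v_*\ge\frac1{4s-2(m-2)}\ge\frac1{4s}.$$

### Step 6: the upper bound

Let $n,m\ge2$ be arbitrary, and let $N_v$ be annihilating, with $v\in[0,1]$. Put $q=v+2(1-v)/m$ and $R=\sqrt{nq}$.

Define a positive map $\alpha:L_n\to B$ by
$$\alpha(t,\xi)(0|x)=\frac{t+\xi_x}2,\qquad\alpha(t,\xi)(1|x)=\frac{t-\xi_x}2,$$
with all other entries zero. Define also
$$\beta(p)=\Big(\frac R2e(p)+\frac1{2R}\sum_x\big(p(0|x)+p(1|x)\big),\ \ \big(p(0|x)-p(1|x)\big)_x\Big).$$
Suppose exactly $j$ coordinates of $\mathbf a$ lie in $\{0,1\}$. Then the first component of $\beta(d_{\mathbf a})$ is $(R+j/R)/2\ge\sqrt j$, and the second has Euclidean norm $\sqrt j$. So $\beta:B\to L_n$ is positive.

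A direct computation gives $\beta N_v\alpha(t,\xi)=(Rt,v\xi)$. Compose this with the positive map $(t,\xi)\mapsto(t,-\xi)$. By (F1) and (L), we get $R-nv\ge0$. Thus $nv^2\le q\le v+2/m$, and
$$v\le\frac{1+\sqrt{1+8n/m}}{2n}\le\frac1n+\sqrt{\frac2{nm}}.\qquad\square$$

**The local model is explicit.** Let $n\ge m$, let $z$ be a normalized $k$-party no-signalling box, and put $\psi=\Phi^{\otimes k}(z)^{1/2}\delta_e^{\otimes k}$. Give the deterministic strategies $\mathbf a^1,\dots,\mathbf a^k$ the probability
$$\langle\psi,(F_{\mathbf a^1}\otimes\dots\otimes F_{\mathbf a^k})\psi\rangle .$$
By (7) and the trace property, this reproduces $N_{1/(2\ell)}^{\otimes k}z$. The model depends nonlinearly on $z$, through the square root.

## 8. Limits of the method

**Non-nuclearity is necessary.** In Proposition 1, suppose that $\omega(a\otimes b^{\rm op})=\tau(ab)$ is continuous for the spatial norm, as it is when $\mathcal A$ is nuclear. A positive map $Q:D\to C$ corresponds to a tensor $q\in C\otimes_{\max}D^*$. By (1), $(\Phi\otimes\Psi^{\rm op})(q)$ is positive in $\mathcal A\otimes_{\min}\mathcal A^{\rm op}$. Applying $\omega$ gives $\operatorname{Tr}(QP)\ge0$, so $P$ is breaking.

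**We do not decide whether $M_d^+$ is resilient for $d\ge3$.** Proposition 1 cannot give a counterexample there. Indeed, let $C=M_d^+$, let $q$ be as above, and let $F\in M_d^+\otimes_{\max}M_d^+$ be the flip. By (1), both $A=(\mathrm{id}\otimes\Phi)(F)$ and $A'=(\mathrm{id}\otimes\Psi)(q)$ are positive in $M_d(\mathcal A)$. Hence $\operatorname{Tr}(QP)=(\operatorname{tr}\otimes\tau)(AA')\ge0$.

Accordingly, Theorem D gives incompatible measurements on no-signalling boxes that never produce Bell nonlocality, but it does not give quantum measurements with this property. For qubits there are none [14].

We also leave open the resilience of $C_{\ell_1^n}$ for $2\le n\le13$. For $n=2$, Kavruk's theorem that the operator system of the square is C\*-nuclear [6] indicates that a different method would be needed; see [7] for the tensor products involved.
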